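\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Example}[theorem]{Example}
\newtheorem{Question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Hecke}{{\rm Hecke}}
\newcommand{\Rep}{{\rm Rep}}
\newcommand{\Cone}{{\rm Cone}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}

\title[Saturation for symplectic Hecke algebras]{Saturation for symplectic Hecke algebras and for sums of minuscule weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a structure constant of the spherical Hecke algebra of ${\rm GSp}_{2n}$ is non-zero exactly when the corresponding Littlewood--Richardson coefficient of ${\rm GL}_{2n}$ is non-zero, provided the coweights satisfy a parity condition. Without any condition the statement is false, and we locate the source of all its failures. The proof also shows that Hecke algebras of type $D$ are saturated, for any number of factors. As an application we prove Haines' conjecture that, for every reductive group, saturation holds for tensor products whose highest weights are sums of minuscule weights.
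\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a split connected reductive group over $\mathbb F_q$, with dual group $\widehat G$. Put $F=\mathbb F_q(\!(t)\!)$ and $K=G(\mathbb F_q[\![t]\!])$. Let $\mu_\bullet=(\mu_1,\dots,\mu_r)$ be dominant coweights whose sum lies in the coroot lattice. Following \cite{KLM} and \cite{H}, we compare three properties:
\begin{align*}
\Rep(\mu_\bullet)&:\quad (V_{\mu_1}\otimes\cdots\otimes V_{\mu_r})^{\widehat G}\neq0,\\
\Hecke(\mu_\bullet)&:\quad 1\in Kt^{\mu_1}K\cdots Kt^{\mu_r}K,\\
\Cone(\mu_\bullet)&:\quad \Hecke(N\mu_\bullet)\text{ holds for some }N\geq1 .
\end{align*}
The second says that a structure constant of the spherical Hecke algebra is non-zero. Equivalently, the fiber of the convolution morphism over the base point meets the open stratum of its domain. The third is decided by linear inequalities of Horn type. One always has $\Rep\Rightarrow\Hecke\Rightarrow\Cone$, and the saturation problem asks when these implications can be reversed.

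For ${\rm GL}_n$ both can, by the theorems of Green--Klein and Knutson--Tao \cite{KT}. In general Kapovich, Leeb and Millson \cite{KLM} proved $\Cone(\mu_\bullet)\Rightarrow\Hecke(k_G\mu_\bullet)$, where $k_G=2$ for the other classical groups. Our main result removes this factor for symplectic groups.

A dominant coweight of ${\rm PGSp}_{2n}$ is a sequence $\mu^1\geq\dots\geq\mu^n\geq0$ lying in $\Z^n$ or in $(\Z+\frac12)^n$. The coroot lattice is $\Z^n$. Write $\|\mu_\bullet\|$ for the sum of all coordinates of all the $\mu_i$. Here $\Cone(\mu_\bullet)$ means that there are real skew-symmetric matrices of size $2n+1$, with eigenvalues $0$ and $\pm\sqrt{-1}\,\mu_i^a$, whose sum is zero.

\begin{theorem}[Saturation for the symplectic Hecke algebra]\label{thmC}
Let $G={\rm PGSp}_{2n}$ and $\sum_i\mu_i\in\Z^n$. Assume one of the following.
\begin{enumerate}
\item[(a)] The $\mu_i$ lie in $\Z^n$ and $\|\mu_\bullet\|$ is even.
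\item[(b)] At least two of the $\mu_i$ have no zero coordinate. (This is automatic if some $\mu_i\notin\Z^n$.)
\item[(c)] There are no real skew-symmetric matrices of size $2n$, with eigenvalues $\pm\sqrt{-1}\,\mu_i^a$, whose sum is zero.
\end{enumerate}
Then $\Hecke(\mu_\bullet)\Leftrightarrow\Cone(\mu_\bullet)$.
\end{theorem}

Some hypothesis is needed for every $n\geq2$, as Example \ref{example} shows. Theorem \ref{main} is more precise than Theorem \ref{thmC}. It traces every failure to a set of $k$ coordinates on which the coweights have odd size and at most $2k$ non-zero entries in all.

By a theorem of Belkale and Kumar \cite{BK}, the cone for ${\rm Sp}_{2n}$ is a linear section of the cone for ${\rm GL}_{2n}$. This gives a symplectic version of the Green--Klein theorem.

\begin{cor}[Elementary divisors of symplectic products]\label{corGK}
Let $\lambda_1,\dots,\lambda_r\in\Z^{2n}$ be weakly decreasing sequences with $\lambda_i^a+\lambda_i^{2n+1-a}=c_i$ for all $a$. Suppose that the sequences $\mu_i=(\lambda_i^a-c_i/2)_{a\leq n}$ satisfy {\rm(a)}, {\rm(b)} or {\rm(c)}. The following are equivalent.
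\begin{enumerate}
\item There are $g_i\in{\rm GSp}_{2n}(F)$ with elementary divisors $t^{\lambda_i^a}$ and $g_1\cdots g_r=1$.
\item There are such elements in ${\rm GL}_{2n}(F)$.
\item $(V_{\lambda_1}\otimes\cdots\otimes V_{\lambda_r})^{{\rm GL}_{2n}}\neq0$.
\end{enumerate}
\end{cor}

In type $D$ the same proof needs no hypothesis.

\begin{theorem}[Saturation for Hecke algebras of type $D$]\label{thmD}
If $G$ has type $D_n$, then $\Hecke(\mu_\bullet)\Leftrightarrow\Cone(\mu_\bullet)$ for every $r$.
\end{theorem}

Haines \cite[Theorem 1.4]{H} deduced from the equidimensionality of minuscule convolution fibers that $\Hecke\Leftrightarrow\Rep$ for sums of minuscule coweights. He conjectured that saturation always holds for such weights \cite[Conjecture 7.3]{H}. The appendix to \cite{H}, written with Kapovich and Millson, covers types $A$, $B$, $C$ and $E_7$. We prove the conjecture in general.

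\begin{theorem}[Saturation for sums of minuscules]\label{thmH}
Let $G$ be arbitrary. Suppose that each $\mu_i$ is a sum of dominant minuscule weights of $\widehat G$, and that $\sum_i\mu_i$ lies in the root lattice of $\widehat G$. Then $\Rep(N\mu_\bullet)\Rightarrow\Rep(\mu_\bullet)$ for every $N\geq1$.
\end{theorem}

The closest earlier result is the recent theorem of OpenAI \cite{OAI} that $\Cone\Rightarrow\Rep$ for three weights of ${\rm Spin}(2n)$. It extends the cases $n\leq 6$ treated in \cite{KKM,Ki}. For $r=3$ it implies Theorem \ref{thmD} and the type $D$ part of Theorem \ref{thmH}. In the situation of Theorem \ref{thmC} the dual group is ${\rm Spin}(2n+1)$, for which the known general statement carries a factor $2$ \cite{BK,HS}. Min \cite{Min} proved saturation under a parity condition for Newell--Littlewood numbers, which concern the stable range.

Our overall strategy comes from \cite{OAI}, and goes back to the largest lifts of \cite{KT}. One chooses an extremal folded path, in the sense of Kapovich--Millson \cite{KM}. Its folds form a signed graph, and the obstruction to integrality lies in the odd components of that graph. A strict count of eigenvalue multiplicities shows that two such components can be joined. In \cite{OAI} the folds are then moved until they become integral. We replace this step by an infinitesimal construction in the Bruhat--Tits building (Proposition \ref{move}), followed by the rounding argument of \cite{KLM}. This construction allows short coroots, arbitrarily singular coweights and any number of sides.

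Two problems are not settled here. We do not prove the conjecture of Kapovich and Millson that $\Cone\Rightarrow\Rep$ for arbitrary weights in type $E$. Nor do we decide every symplectic case that satisfies none of (a), (b), (c); see Question \ref{question}.

\section{Preliminaries and notation}

\subsection{General notation}
The property $\Hecke(\mu_\bullet)$ is unchanged if $\mathbb F_q$ is replaced by $\overline{\mathbb F}_q$ (see \cite[\S6]{H}), and we make this replacement. By \cite[Corollary 9.5]{H} it depends only on the adjoint group, so we take $G$ adjoint. The same corollary gives the following principle.

\begin{lemma}\label{subgroup}
Let $H\subset G$ be a connected reductive subgroup containing the maximal torus. Let $\nu_i$ be a Weyl conjugate of $\mu_i$, and suppose $\sum_i\nu_i$ lies in the coroot lattice of $H$. If the image of $\nu_\bullet$ in each simple factor of $H_{ad}$ satisfies $\Hecke$, then $\Hecke(\mu_\bullet)$ holds for $G$. \qed
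\end{lemma}

Let $V$ be the standard apartment of the building $\cB$ of $G(F)$, and put $n=\dim V$. Fix an inner product $(\,,)$ invariant under the Weyl group $W$. Let $\Psi\subset V$ be the set of coroots, $Q=\Z\Psi$, and $P$ the coweight lattice. For $\beta\in\Psi$ the corresponding root is $\beta^*=2(\beta,\cdot)/(\beta,\beta)$. The walls are the hyperplanes $\beta^*=m$ with $m\in\Z$, and $P$ is the set of special vertices of $V$.

Each oriented segment in $\cB$ has a \emph{length} in $V/W$, and we do not distinguish a length from its $W$-conjugates. The property $\Hecke(\mu_\bullet)$ says that $\cB$ contains a closed polygon with special vertices and side lengths $\mu_\bullet$.

Let $\mathfrak k$ be a compact Lie algebra with Cartan subalgebra $V$ and Weyl group $W$.

\begin{theorem}[\cite{KLM,KLM1,KLM2}]\label{cone}
For $\mu_i\in P\otimes\mathbb Q$ the following are equivalent: $\Cone(\mu_\bullet)$ holds; $\Rep(N\mu_\bullet)$ holds for some $N\geq 1$; there are $A_i\in\mathfrak k$, conjugate to $\mu_i$, with $\sum_iA_i=0$. In type $A$, if $\mu_i\in P$ and $\sum_i\mu_i\in Q$, they are also equivalent to $\Hecke(\mu_\bullet)$.
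\end{theorem}

The next lemma is the rounding argument of \cite{KLM}.

\begin{lemma}\label{round}
Let $\mu_i\in P$ with $\sum_i\mu_i\in Q$. Suppose that some polygon in $\cB$ with side lengths $\mu_\bullet$ has a vertex in a facet whose closure contains a special vertex. Then $\Hecke(\mu_\bullet)$ holds.
\end{lemma}

\begin{proof}
Choose an apartment containing the $i$-th side. Translation along this side carries the facet of its initial point onto the facet of its end point. It preserves special vertices, and it permutes their types through the class of $\mu_i$ in $P/Q$. The composite of the $r$ translations is therefore a type-preserving automorphism of a facet, so it is the identity. The successive images of a special vertex form the required polygon.
\end{proof}

\subsection{Chains of reflections}
For $y,d\in V$ put
$$\iota(y,d)=\#\{\beta\in\Psi:(\beta,y)>0>(\beta,d)\}.$$

\begin{lemma}\label{drop}
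Suppose $\alpha\in\Psi$ and $(\alpha,y)>0>(\alpha,d)$. On passing from $\iota(y,d)$ to $\iota(y,s_\alpha d)$, the contribution of $\{\pm\alpha\}$ drops by one, and that of any other $s_\alpha$-orbit in $\Psi$ does not increase.
\end{lemma}

\begin{proof}
Write an orbit with two elements as $\{\beta,\beta'\}$, where $\beta'-\beta$ is a positive multiple of $\alpha$. Then $(\beta',y)>(\beta,y)$ and $(\beta',d)<(\beta,d)$. Replacing $d$ by $s_\alpha d$ exchanges the last two numbers, which cannot increase the contribution.
\end{proof}

A \emph{chain} from $d$ to $d'$ at $y$ is a sequence $\alpha_1,\dots,\alpha_c\in\Psi$ such that $(\alpha_j,y)>0>(\alpha_j,d_{j-1})$, where $d_0=d$, $d_j=s_{\alpha_j}d_{j-1}$ and $d_c=d'$. Put $\gamma_j=s_{\alpha_1}\cdots s_{\alpha_{j-1}}\alpha_j$.

\begin{lemma}\label{dyer}
Let $y,d$ be regular, and suppose there is a chain from $d$ to $d'$ at $y$.
\begin{enumerate}
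\item For each $p\in V$ there is such a chain of length $\iota(y,d)-\iota(y,d')$ along which $(\alpha_j,p)/(\alpha_j,y)$ weakly decreases.
\item The number of such chains of given length along which $(\gamma_j,u)/(\gamma_j,d)$ decreases is the same for all generic $u\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use $y$ to define positivity, and write $d=zd_-$, $d'=z'd_-$ with $d_-$ antidominant. Chains are directed paths from $z$ to $z'$ in the Bruhat graph. Their left and right labels are $\alpha_j$ and $z^{-1}\gamma_j$. For generic $p$ and $u$, both ratios define reflection orderings. Dyer's theorem \cite{D} says that, for every reflection ordering, the increasing paths are counted according to length by the same polynomial $\widetilde R_{z,z'}$. This polynomial is monic of degree $\ell(z')-\ell(z)$. Both statements follow; for non-generic $p$, pass to a limit.
\end{proof}

\section{Folded loops}

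\subsection{Loops and polygons}

\begin{definition}
A \emph{loop} of type $\mu_\bullet$ is a piecewise linear path $y:[0,r]\to V$, with $y(0)=y(r)=0$, whose velocity on the \emph{side} $[i-1,i]$ lies in $W\mu_i$. Within a side the velocity changes only through a given finite sequence of \emph{folds}. A fold at time $t$ along $\alpha\in\Psi$ replaces the velocity $d$ by $s_\alpha d$, and must satisfy
$$(\alpha,y(t))\geq0\geq(\alpha,d).$$
Several folds may occur, in order, at the same time. A fold is \emph{strict} if both inequalities are strict and $t\notin\Z$. A loop is strict if all its folds are.
\end{definition}

If some fold is not strict, there is a loop of the same type with fewer folds and the same function $|y(t)|$. Indeed, a fold with $(\alpha,d)=0$, or an outermost fold at the end of a side, can be omitted. If $(\alpha,y(t))=0$, omit the fold and apply $s_\alpha$ to the rest of the loop.

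A strict loop has no folds on its first and last sides, since $y$ and $y'$ are proportional near the origin. Along any side, $\iota(y,y')$ never increases and drops at every fold, by Lemma \ref{drop}. So the number of folds in a strict loop is bounded in terms of $\Psi$ and $r$.

We recall how to unfold a loop. Suppose it is strict, with folds $\alpha_j$ at distinct times $t_j$. Suppose that $x\in V$ satisfies
\begin{equation}\label{walls}
\alpha_j^*(x+y(t_j))\in\Z\qquad\text{for all }j.
\end{equation}
The $j$-th fold of $x+y$ then occurs on a wall not containing $x$. Choose a root group element $g_j$ whose fixed set in $V$ is the half-apartment bounded by this wall and containing $x$. It fixes a neighborhood of $x$ in $\cB$. The opposite half-apartment and its image under $g_j$ together form an apartment. Consequently
\begin{equation}\label{unfold}
t\mapsto g_1\cdots g_j(x+y(t))\qquad(t_j\leq t\leq t_{j+1})
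\end{equation}
is geodesic on each side. It is a closed polygon through $x$ with side lengths $\mu_\bullet$.

\begin{lemma}\label{loopcone}
For $\mu_i\in P\otimes\mathbb Q$, a loop of type $\mu_\bullet$ exists if and only if $\Cone(\mu_\bullet)$ holds.
\end{lemma}

\begin{proof}
Take a polygon through $0$ with side lengths $N\mu_\bullet$, and retract it onto $V$ from an alcove adjacent to $0$. The image of a geodesic is folded along walls, always away from that alcove (see \cite{KM}). So the image is a loop, and we divide it by $N$.

Conversely, take a strict loop and move its folds slightly, to distinct rational times. Close it up by a slightly different last side. A multiple of the new loop satisfies \eqref{walls} with $x=0$, and can be unfolded. By Theorem \ref{cone}, $\Cone$ is a closed condition.
\end{proof}

Thus loops exist exactly when $\sum_i A_i=0$ is solvable. This remains true for a Levi subsystem of $\Psi$ and the corresponding subalgebra of $\mathfrak k$, since central components simply add in both problems.

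\subsection{Extremal loops}
Given a loop with folds $\alpha_1,\alpha_2,\dots$, let $w(t)=s_{\alpha_j}\cdots s_{\alpha_1}$ be the product of the reflections performed before time $t$. The \emph{holonomy} $w$ is the product of all of them. On the $i$-th side the vector
$$D_i=w(t)^{-1}y'(t)\in W\mu_i$$
is constant. Define $D_i$ for all $i\in\Z$ by $D_{i+r}=w^{-1}D_i$. This sequence is periodic.

Call a set $U=-U\subset\Psi$ \emph{transverse} if it contains no $\alpha_j$ and is stable under every $s_{\alpha_j}$.

\begin{prop}\label{generic}
Let $\mu_\bullet\in V^r$ lie outside a certain set of measure zero. If there is a loop of type $\mu_\bullet$, then there is a strict one such that
\begin{enumerate}
\item it has $n$ folds, and their coroots form a basis of $V$;
\item for each transverse $U$, exactly $(r-2)|U|$ pairs $(\gamma,i)\in U\times\{1,\dots,r\}$ satisfy $(\gamma,D_i)(\gamma,D_{i+1})>0$.
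\end{enumerate}
\end{prop}

\begin{proof}
We may assume the $\mu_i$ are regular. Loops with a bounded number of folds form a compact set. Hence some strict loop maximizes $\mathcal A=\int_0^r|y|^2\,dt$ among all loops of type $\mu_\bullet$. We show that this loop has the stated properties.

\emph{Step 1: the jumps form a basis.} Let $t_c$ be the distinct times at which folds occur, and $\Delta_c$ the total jump of the velocity at $t_c$. Each $\Delta_c$ is a positive combination of fold coroots, so $(\Delta_c,y(t_c))>0$. Moving the times with speeds $\dot t_c$ keeps the loop closed if $\sum\dot t_c\Delta_c=0$. The first two derivatives of $\mathcal A$ in this direction are
\begin{equation}\label{variation}
-2\sum_c\dot t_c\int_{t_c}^r(\Delta_c,y)\,dt,\qquad
2\int_0^r\Big|\sum_{t_c<t}\dot t_c\Delta_c\Big|^2dt+2\sum_c\dot t_c^{\,2}(\Delta_c,y(t_c)).
\end{equation}
The second is positive. By maximality, the $\Delta_c$ are linearly independent.

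There are finitely many combinatorial types of strict loops. For each, $\mu_r$ is conjugate to $-y(r-1)$, which is a polynomial function of $\mu_1,\dots,\mu_{r-1}$ and the $t_c$. After discarding a null set of tuples $\mu_\bullet$, there are therefore exactly $n$ times $t_c$. Discarding another null set, we may assume that all $y(t_c)$ and $y(1),\dots,y(r-1)$ are regular.

\emph{Step 2: each jump is one fold, which lowers $\iota$ by one.} Choose $p_0\in V$ such that $p(t)=p_0+2\int_t^ry$ satisfies $(\Delta_c,p(t_c))=0$ for all $c$. Suppose that $\iota(y,y')$ drops by at least two at $t_c$. Replace the folds at that time by the chain of Lemma \ref{dyer}(1) for $p=p(t_c)$. The jump $\Delta'$ of its first fold satisfies $(\Delta',p(t_c))\geq0$, because the ratios decrease and $(\Delta_c,p(t_c))=0$.

Now move this first fold earlier than the rest of the chain, at unit relative speed, adjusting the $n$ times $t_c$ to keep the loop closed. By \eqref{variation}, the first derivative of $\mathcal A$ is $(\Delta',p(t_c))\geq0$ and the second is positive. This contradiction proves (1).

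\emph{Step 3: two forbidden patterns.} Let $\beta\in\Psi$. The zeros of $(\beta,y)$ in $(0,r)$ are transversal and lie inside linear pieces. Suppose $t'<t''$ are consecutive zeros, with $(\beta,y)>0$ between them. On the slightly larger interval where $\beta^*(y)\geq-\epsilon$, replace $y$ by its mirror image $s_\beta y-\epsilon\beta$. For small $\epsilon>0$ this is a loop with two more folds. It has larger $\mathcal A$, since
$$|s_\beta y-\epsilon\beta|^2=|y|^2+\epsilon(\beta,\beta)(\beta^*(y)+\epsilon).$$
Therefore $(\beta,y)$ changes sign at most once.

Similarly, $(\beta,y)$ has no positive local minimum at an integer time. Otherwise we could reflect a small piece of $y$ in a hyperplane just above that minimum, which again increases $\mathcal A$.

\emph{Step 4: the count.} Put $\delta(a,b)=\#\{\beta\in U:(\beta,a)(\beta,b)<0\}$. Let $d_i^-$ and $d_i^+$ be the initial and final velocities on side $i$. The number in (2) is
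$$\delta(-d_r^+,d_1^-)+\sum_{i=1}^{r-1}\delta(-d_i^+,d_{i+1}^-).$$
Let $X_i$ be the number of $\beta\in U$ for which $(\beta,y)$ changes sign on side $i$. By Step 3,
$$\delta(-d_r^+,d_1^-)=\sum_{i=2}^{r-1}X_i,\qquad
\delta(-d_i^+,d_{i+1}^-)=\delta(y(i),d_i^+)+\delta(-y(i),d_{i+1}^-).$$
By Step 2 and Lemma \ref{drop}, $\delta(y,y')$ does not change at a fold. So it drops by exactly $X_i$ along side $i$. For $1<i<r$ this reads
$$\delta(-y(i-1),d_i^-)+\delta(y(i),d_i^+)+X_i=|U|.$$
Finally $\delta(y(1),d_1^+)=\delta(-y(r-1),d_r^-)=0$. Summing gives (2).
\end{proof}

\subsection{Passing to singular coweights}
Call $\mu_\bullet$ \emph{elliptic} if there is a loop of type $\mu_\bullet$, and the fold coroots of every such loop span $V$. In that case every loop with $n$ folds is strict.

A coroot $\gamma$ is \emph{repeated} in a loop if there are $i<j$ with $1\leq i\leq r$ and
\begin{equation}\label{repeat}
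(\gamma,D_i)>0,\qquad(\gamma,D_{i+1})=\dots=(\gamma,D_{j-1})=0,\qquad(\gamma,D_j)>0.
\end{equation}
For transverse $U$ define
$$h(U)=(r-2)|U|-\#\{(\gamma,i)\in U\times\{1,\dots,r\}:(\gamma,D_i)=0\}.$$

\begin{cor}\label{goodloop}
If $\mu_\bullet$ is elliptic, it has a strict loop with $n$ folds such that every transverse $U$ with $h(U)>0$ contains a repeated coroot.
\end{cor}

\begin{proof}
Start with a strict loop. Separate its fold times, and vary them together with $\mu_1,\dots,\mu_{r-1}$. Since the jumps span $V$, the types of the resulting loops contain open sets arbitrarily close to $\mu_\bullet$. Apply Proposition \ref{generic} to a sequence of types tending to $\mu_\bullet$. Along a subsequence the combinatorial type is constant and the loops converge. The limit is a loop of type $\mu_\bullet$ with $n$ folds, so it is strict.

Identify $(\gamma,i)$ with $(w^{-1}\gamma,i+r)$ in $U\times\Z$. The map $(\gamma,i)\mapsto(\gamma,i+1)$ divides the quotient into cycles. For a nearby generic loop, the signs of $(\gamma,D_i)$ turn these into cyclic words, having $(r-2)|U|$ pairs of equal neighbors in all. Delete the entries which tend to zero. Each deletion lowers the number of such pairs by at most one, so at least $h(U)$ remain. Any remaining pair gives \eqref{repeat}, after replacing $\gamma$ by $-\gamma$ if necessary.
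\end{proof}

\section{Moving a polygon in the building}

A repeated coroot lets us push the polygon \eqref{unfold} in a definite direction. In the simplest case $j=i+1$, the two sides at a vertex leave along different branches of the tree attached to $\gamma$, and we move the vertex into a third branch. If $j>i+1$, this branch has to be carried along the intermediate sides.

\begin{prop}\label{move}
Let $\mu_\bullet\in P^r$ be elliptic. Take a loop with $n$ folds and holonomy $w$, and a point $x$ satisfying \eqref{walls}.
\begin{enumerate}
\item There is a polygon through $x$ with side lengths $\mu_\bullet$.
\item Let $\gamma$ be repeated, with $\gamma^*(x)\in\Z$. Let $v\in V$ satisfy $ws_\gamma v=v$ and $(\gamma,v)>0$. For small $s>0$ there is a polygon through $x+sv$ with side lengths $\mu_\bullet$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\overline G$ be the reductive quotient of the parahoric subgroup at $x$. It acts on a neighborhood of $x$ in $\cB$. For $g\in\overline G$ and $z\in V$, we abbreviate $g(x+sz)$ to $gz$. The root groups $U_\delta$ of $\overline G$ are indexed by the $\delta\in\Psi$ with $\delta^*(x)\in\Z$. We label them so that $U_\delta$ fixes $z$ when $(\delta,z)\geq0$.

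Let $P(z)\subset\overline G$ be the stabilizer of $z$. The parabolic subgroups $P(\pm D_l)$ have a common Levi factor $L_l$, and we write $\pi_l$ for both projections onto it. Put $S_l=D_1+\dots+D_l\in P$. Let $\tau_l$ be an element of the torus acting on $V$ as translation by $S_l$.

\emph{Step 1: separating simultaneous folds.} Choose a generic $u_l\in V$ for each side. Consider the folds occurring at one time on side $l$. They form a chain with linearly independent coroots. Work in the reflection group they generate, and perturb the position and velocity to be regular. By independence, the ratios in Lemma \ref{dyer}(2) decrease along this chain for some generic $u$. That lemma then supplies, for any other generic $u$, a chain of the same length and the same product along which the ratios decrease.

Removing the perturbation gives another loop with $n$ folds. It is strict because $\mu_\bullet$ is elliptic. It has the same $D_l$ and $w$, and still satisfies \eqref{walls}.

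We use this freedom as follows. Let $\widetilde w_j$ be the product of the first $j$ affine reflections of $x+y$. Applying the $\widetilde w_j^{-1}$ straightens side $l$ into the segment $[x+S_{l-1},x+S_l]$, and moves the walls of its folds to walls crossing this segment. We arrange that the segment translated by a small positive multiple of $u_l$ crosses these walls at distinct times and in the given order. This is precisely the decreasing condition of Lemma \ref{dyer}(2).

\emph{Step 2: charts.} Choose $g_j$ as in \eqref{unfold}, and lift $\widetilde w_j$ to the normalizer of the torus. Put $k_l=g_1\cdots g_j\widetilde w_j$, where $j$ counts the folds on the first $l$ sides. We use $k_l\tau_l$ as a chart at the $l$-th vertex. The first chart $k_0\tau_0$ is the identity. Near $x$, the last chart acts as an element $\dot w$ which normalizes the torus, fixes $x$, and has linear part $w$.

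Apply the elements $g_1\cdots g_j\widetilde w_j$ to the successive pieces of a thin tube around the translated segment. As in \eqref{unfold}, the resulting map is locally given by an element of $G(F)$, and sends lines parallel to $D_l$ to geodesics. Shorten the tube so that its ends lie in the alcoves containing
$$x+S_{l-1}+\epsilon D_l+\epsilon^2u_l\qquad\text{and}\qquad x+S_l-\epsilon D_l+\epsilon^2u_l .$$
An apartment containing the images of these two alcoves contains the image of the whole tube. Hence a single $h_l\in G(F)$ agrees with $k_{l-1}$ on the first alcove and with $k_l$ on the second. (If $\mu_l=0$, take $h_l=k_l$.) This proves (1).

Suppose $p^\pm\in P(\pm D_l)$ and $\pi_l(p^+)=\pi_l(p^-)$. We claim that, for any $z$, the segment from $\tau_{l-1}p^+z$ to $\tau_lp^-z$ has length $\mu_l$. The common Levi part lifts to an element commuting with $\tau_{l-1}^{-1}\tau_l$, so it does not affect the length. Each unipotent part lifts to a product of root elements fixing a neighborhood of the other end. This proves the claim.

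The charts given by $h_l$ differ from those at the vertices by elements fixing the two alcoves. These elements project to the Borel subgroup $B_l\subset L_l$ that fixes $u_l$. We conclude that there is $b_l\in B_l$ with the following property:
\begin{equation}\label{transport}
\begin{gathered}
\text{if }q^\pm\in P(\pm D_l)\text{ and }\pi_l(q^-)=b_l\,\pi_l(q^+),\text{ then the segment}\\
\text{from }k_{l-1}\tau_{l-1}q^+z\text{ to }k_l\tau_lq^-z\text{ has length }\mu_l .
\end{gathered}
\end{equation}

\emph{Step 3: the choice of $u_l$.} Let $i$ be as in \eqref{repeat}. Put $v_l=v$ for $1\leq l\leq i$, and $v_l=s_\gamma v$ for $i<l\leq r+1$.

Let $N_l$ be generated by the $U_\delta$ for which the first non-zero term of
$$(\delta,D_{l+1}),\ (\delta,D_{l+2}),\ \dots$$
is positive. It is the unipotent radical of a parabolic subgroup $MN_l\subset P(D_{l+1})$. The Levi factor $M$ corresponds to the $\delta$ for which all terms vanish, and is independent of $l$ by periodicity. The projection $\pi_l$ is the identity on $M$ and maps $N_{l-1}$ into $N_l\cap L_l$. By \eqref{repeat}, $U_\gamma\subset N_i$, and $U_{-\gamma}$ lies in the unipotent radical of $P(-D_i)$.

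Choose $u_l$ generic and very close to $D_{l+1}+\eta D_{l+2}+\dots+\eta^{m-1}D_{l+m}+\eta^mv_l$, where $m$ is a period and $\eta>0$ is small. Then $B_l=(N_l\cap L_l)(B_l\cap M)$, and $B_l\cap M$ fixes $v_l$. Write $b_l=a_lc_l$ accordingly.

\emph{Step 4: closing up.} Since $(\gamma,v)>0$, the Bruhat decomposition in rank one gives $e_\pm\in U_{\pm\gamma}$ with $e_-v=e_+s_\gamma v$. Define $\Theta_l:N_{l-1}\to N_l$ by
$$\Theta_l(g)=a_lc_l\pi_l(g)c_l^{-1}\quad(l\neq i),\qquad \Theta_i(g)=a_ic_i\pi_i(g)c_i^{-1}e_+ .$$
Apply \eqref{transport} with $z=v_l$, $q^+=gc_l^{-1}$ and $q^-=a_lc_l\pi_l(g)c_l^{-1}$. When $l=i$, multiply $q^-$ on the right by $e_-$. We find that the segment from $gv_l$ in chart $l-1$ to $\Theta_l(g)v_{l+1}$ in chart $l$ has length $\mu_l$.

We have $\dot wN_r\dot w^{-1}=N_0$ and $wv_{r+1}=v$. So these segments close up when $g$ is a fixed point of
$$\Theta:N_0\to N_0,\qquad\Theta(g)=\dot w\,\Theta_r\cdots\Theta_1(g)\,\dot w^{-1}.$$
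This map has the form $\Theta(g)=a\,\theta(g)\,a'$, with $a,a'\in N_0$ and $\theta$ an endomorphism of $N_0$. Up to conjugation by $\dot w^k$ and an element of $M$, the power $\theta^k$ is $\pi_{kr}\cdots\pi_1$. For large $k$ this kills every root group in $N_0$. Then $\Theta^k$ is constant, and its value $g$ is fixed by $\Theta$. We obtain a polygon through $g(x+sv)$, and translate it by a lift of $g^{-1}$.
\end{proof}

\section{A strict inequality for orthogonal blocks}\label{blocks}

In this section and the next, $V=\R^n$ and $P=\Z^n\cup(\Z+\frac12)^n$. The coroot system is either
$$D_n=\{\pm e_a\pm e_b:a\neq b\}\qquad\text{or}\qquad B_n=D_n\cup\{\pm e_a\}.$$
The second case corresponds to $G={\rm PGSp}_{2n}$.

The \emph{graph} of a loop has vertices $1,\dots,n$, an edge for each fold along $\pm e_a\pm e_b$, and a half-edge for each fold along $\pm e_a$. A component is \emph{rooted} if it has a half-edge. Projecting the loop to the coordinates of a component with $k$ vertices gives a loop for $B_k$, and for $D_k$ if the component is not rooted. Its type is called the \emph{block} of $\mu_\bullet$ on that component. We use the same word for unions of components. Any loops for the blocks can be put back together. Hence the blocks of an elliptic tuple are elliptic.

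Let $c\neq c'$ be components, with $c$ not rooted. Define the transverse set
$$U(c,c')=\{\pm e_a\pm e_b:a\in c,\ b\in c'\}$$
if $c'$ is not rooted. If $c'$ is rooted, include also the $\pm e_a$ with $a\in c$.

\begin{prop}\label{strict}
For a strict loop of elliptic type $\mu_\bullet\in P^r$, we have $h(U(c,c'))>0$.
\end{prop}

\begin{proof}
By a \emph{system} we mean a Euclidean space $X$ with skew-symmetric operators $A_1,\dots,A_r$ whose sum is zero. Tensor products and exterior powers are formed as for Lie algebra representations. Put
$$h(X)=\sum_i{\rm rank}\,A_i-2\dim X=(r-2)\dim X-\sum_i\dim\ker A_i .$$
This is additive in direct sums. If $X$ has no invariant vector, then in the complex $X\to\bigoplus_i{\rm im}\,A_i\to X$ the first map is injective and the second is surjective. Hence $h(X)\geq0$. This is the additive form of Scott's inequality \cite{S}.

By Lemma \ref{loopcone} and Theorem \ref{cone}, the two blocks are realized by systems $E$ and $E'$. Here $\dim E=2|c|$, and $\dim E'$ is $2|c'|+1$ or $2|c'|$ according as $c'$ is rooted or not. Then $h(U(c,c'))=h(E\otimes E')$.

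No non-zero skew-symmetric operator on $E\oplus E'$ commutes with all the $A_i$. Otherwise the $A_i$ would lie in a proper Levi subalgebra of $\mathfrak{so}(E\oplus E')$. The block on $c\cup c'$ would then have a loop whose coroots do not span. It follows that the irreducible summands of $E\oplus E'$ are absolutely irreducible and pairwise non-isomorphic. This holds for every choice of $E$ and $E'$.

Therefore $h(X\otimes Y)\geq0$ for all irreducible summands $X\subset E$ and $Y\subset E'$. Both components contain folds, so we may choose $X$ and $Y$ non-trivial. It suffices to rule out $h(X\otimes Y)=0$.

Let $x_i$ and $y_i$ be the vectors of eigenvalue multiplicities of $A_i$ on $X$ and $Y$. Since spectra are symmetric,
$$h(X\otimes Y)=(r-2)\dim X\dim Y-\sum_i x_i\cdot y_i .$$
Also $h(X\otimes X)=2h(\Lambda^2X)+h(X)\geq0$, so $\sum_i|x_i|^2\leq(r-2)(\dim X)^2$. The same holds for $Y$. If $h(X\otimes Y)=0$, the Cauchy--Schwarz inequality is an equality. Thus $(x_i)_i$ and $(y_i)_i$ are proportional, and
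$$h(X\otimes X)=h(Y\otimes Y)=h(Y)=0 .$$

We now use Crawley-Boevey's theorem \cite[Theorem 1]{CB}. The multiplicities of an irreducible tuple of matrices with sum zero define a positive root $\alpha$ of a star-shaped quiver, and the eigenvalues define a linear form vanishing on $\alpha$. The theorem gives $p(\alpha)>\sum_j p(\beta_j)$ for every non-trivial decomposition of $\alpha$ into positive roots $\beta_j$ on which this form vanishes. Here $p(\alpha)=1-\frac12(\alpha,\alpha)$.

For $X$ we have $(\alpha,\alpha)=-h(X\otimes X)=0$. If $\alpha=m\beta$ with $\beta$ integral, then $\beta$ is a root \cite[Proposition 5.5]{Kac} and $p(\beta)=p(\alpha)=1$. This forces $m=1$. So $(x_i)_i$ is a primitive integer vector, and likewise $(y_i)_i$. Being proportional, they are equal.

Identify $X$ with $Y$ by an isometry. Then $A_i|_X$ and $A_i|_Y$ are conjugate under ${\rm O}(Y)$. They are conjugate under ${\rm SO}(Y)$ unless they are invertible. At least three of the $A_i|_Y$ are non-zero, by absolute irreducibility. Since $h(Y)=0$, at most one is invertible. So we can choose the isometry to make all $r$ pairs conjugate under ${\rm SO}(Y)$. Replacing $Y$ by $X$ in $E'$ now gives a realization of the same block in which $E\oplus E'$ contains $X$ twice. This is a contradiction.
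\end{proof}

\section{Saturation for Hecke algebras of types $C$ and $D$}

\subsection{Proof of the main theorem}
Let $\ell(\nu_\bullet)$ denote the total number of non-zero coordinates of the $\nu_i$.

\begin{theorem}\label{main}
Let $\Psi$ be $D_n$ or $B_n$, and let $\mu_i\in P$ with $\sum_i\mu_i\in Q$. Suppose $\Cone(\mu_\bullet)$ holds and $\Hecke(\mu_\bullet)$ fails. Then $\Psi=B_n$, all $\mu_i$ lie in $\Z^n$, and $\|\mu_\bullet\|$ is odd. Moreover, there is a loop without rooted components, having a component $c$ whose block $\nu_\bullet$ has at least three non-zero members and satisfies
$$\|\nu_\bullet\|\text{ odd},\qquad\ell(\nu_\bullet)\leq2|c|.$$
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to the elliptic case.} We use induction on $n$. Suppose the coroots of some loop do not span $V$. Then on some component, with $k$ vertices, they are all orthogonal to a non-zero vector. By connectedness its entries may be taken to be $\pm1$. So this component carries a loop for a subsystem $A_{k-1}$. The sum of its block is integral and orthogonal to that vector, hence lies in the coroot lattice of $A_{k-1}$.

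This block satisfies $\Hecke$ by Theorem \ref{cone}. By Lemma \ref{subgroup}, the complementary block does not. (A complement of type $D_1$ has sum zero and satisfies $\Hecke$ trivially.) Apply the induction hypothesis to the complement, and restore the $k$ coordinates, whose total size is even.

We may now assume $\mu_\bullet$ is elliptic. Take the loop of Corollary \ref{goodloop}. Its coroots form a basis. Hence each component is either a tree with one half-edge, or is unrooted and is a tree with one extra edge.

\emph{Step 2: the cycles of the holonomy.} Since $w$ is a product of reflections in a basis, it has no non-zero fixed vector. As a signed permutation it therefore has only negative cycles. The transpositions along the edges of a tree multiply, in any order, to a single cycle. One more transposition changes the number of cycles by one. So $w$ has one cycle on each rooted component and two on each unrooted component.

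The system \eqref{walls} has a solution $x$. We may add $(\frac12,\dots,\frac12)$ to $x$ on any component. The product of the affine reflections has the form $z\mapsto wz+q$ with $q\in\sum_j\Z\alpha_j$. It sends $x+S$ to $x$, where $S=D_1+\dots+D_r\in Q$. Thus
\begin{equation}\label{fixed}
x-wx=wS+q\in\Z^n .
\end{equation}
It follows that on each cycle the coordinates of $x$ lie either all in $\Z$ or all in $\Z+\frac12$. The coordinates of $x-wx$ on that cycle have even sum in the first case and odd sum in the second.

Call an unrooted component \emph{even} or \emph{odd} according to the parity of the sum of the coordinates of $S$ on it. The coordinates of $q$ have even sum there. By \eqref{fixed}, the two cycles are of the same kind on an even component, and of different kinds on an odd one.

On an even or rooted component, $x$ is therefore a special vertex. Its block satisfies $\Hecke$ by Proposition \ref{move}(1). Here and below, a block is regarded in the group of the same type as $G$. On an odd component, $x$ is half-integral on exactly one cycle, and we may choose which.

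\emph{Step 3: using a repeated coroot.} Let $c$ be odd. We claim that $\Hecke$ holds
\begin{enumerate}
\item[(i)] for the block on $c$, if some $\gamma=\pm e_a\in\Psi$ with $a\in c$ is repeated;
\item[(ii)] for the block on $c\cup c'$, if $c'\neq c$ is odd or rooted, and some $\gamma=\pm e_a\pm e_b$ with $a\in c$, $b\in c'$ is repeated.
\end{enumerate}
Restrict to the block in question. Choose $x$ half-integral on the cycle through $a$, and in case (ii) also on the cycle through $b$. Let $I$ be the union of these cycles. Then $x$ is integral outside $I$, and $\gamma^*(x)\in\Z$.

The signed permutation $ws_\gamma$ has $I$ as a single positive cycle. So it fixes a vector $v$ with entries $\pm1$ on $I$ and $0$ elsewhere. As $wv\neq v$, we have $(\gamma,v)\neq0$, and we may assume $(\gamma,v)>0$. Proposition \ref{move}(2) gives a polygon through $x+sv$ for small $s>0$.

The point $x+\frac12v$ has integer coordinates, and every root takes a value in $[-2,2]$ on $v$. Hence no wall separates $x+sv$ from the nearby points $x+s'v$ with $s'<\frac12$, and every wall through one of them contains all of them. They lie in one facet, whose closure contains the special vertex $x+\frac12v$. The sum of the block lies in its coroot lattice, since in type $D$ it consists of two odd components. Lemma \ref{round} proves the claim.

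\emph{Step 4: pairing the odd components.} Let $c$ be odd, and let $c'$ be odd or rooted. By Proposition \ref{strict} and Corollary \ref{goodloop}, the set $U(c,c')$ contains a repeated coroot. By Steps 2 and 3, $\Hecke$ holds either for the block on $c\cup c'$ or for both blocks separately.

Group the odd components in pairs. If none is left over, Lemma \ref{subgroup} gives $\Hecke(\mu_\bullet)$, using a subgroup of type $\prod D_k$ or $\prod C_k$. This always happens for $\Psi=D_n$, because $S\in Q$.

So $\Psi=B_n$, and one odd component $c$ is left over. There is no rooted component, since we could pair it with $c$. Let $\nu_\bullet$ be the block on $c$. The transverse set $\{\pm e_a:a\in c\}$ contains no repeated coroot, by Step 3(i). Its value of $h$ is $2(\ell(\nu_\bullet)-2|c|)$, so $\ell(\nu_\bullet)\leq2|c|$.

The loop on $c$ has a strict fold, so at least three $\nu_i$ are non-zero. Consequently at most one $\mu_i$ has no zero coordinate. The number of $\mu_i$ outside $\Z^n$ is even, so it is zero. The parity statements follow from the definition of an odd component.
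\end{proof}

\begin{proof}[Proof of Theorems \ref{thmC} and \ref{thmD}]
Theorem \ref{thmD} is contained in Theorem \ref{main}. For $\Psi=B_n$, the conclusion of Theorem \ref{main} contradicts (a) and (b) directly. It also contradicts (c), because a loop without rooted components is a loop for $D_n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corGK}]
The implication (1)$\Rightarrow$(2) is clear, and (2)$\Leftrightarrow$(3) is the theorem for ${\rm GL}_{2n}$. Assume (2). Taking determinants gives $\sum_ic_i=0$, so the sum of the coweights lies in the coroot lattice of ${\rm GSp}_{2n}$. There are Hermitian matrices with eigenvalues $\pm\mu_i^a$ and sum zero. By \cite{BK}, the same eigenvalue problem is then solvable in the compact symplectic Lie algebra. Thus $\Cone(\mu_\bullet)$ holds, and Theorem \ref{thmC} gives (1).
\end{proof}

\subsection{The odd case}

\begin{Example}\label{example}
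Let $G={\rm PGSp}_{2n}$ with $n\geq2$, and $\mu_\bullet=(2e_1,\,2e_1,\,2e_1+e_2)$; compare the rank two computations in \cite{KLM}. The loop
$$0\to(2,0)\to(\tfrac32,0)\to(\tfrac32,1)\to(2,1)\to0$$
shows that $\Cone(\mu_\bullet)$ holds.

Suppose $\Hecke(\mu_\bullet)$ holds. Retraction gives a strict loop satisfying \eqref{walls} with $x=0$, and we may assume $y(1)=2e_1$. Since $\|\mu_\bullet\|$ is odd, \eqref{fixed} shows that some fold is along a short coroot. Just before that fold $(y,y')<0$. But $(y,y')$ increases along the middle side, and is non-negative after its first fold. So the short fold comes first. After it, $y$ moves outward along the first axis and cannot fold again. Hence $y(2)\in\R e_1$, a contradiction.
\end{Example}

\begin{Question}\label{question}
Let $\mu_i\in\Z^n$ with $\|\mu_\bullet\|$ odd. Is $\Hecke(\mu_\bullet)$ equivalent to the existence of a solution of $\sum_iA_i=0$ in $\mathfrak{so}_{2n+1}$ for which $\sum_i{\rm im}\,A_i$ has odd dimension?
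\end{Question}

\section{Saturation for sums of minuscules}

\begin{proof}[Proof of Theorem \ref{thmH}]
By \cite[Lemma 9.6]{H} we may assume $G$ is simple and adjoint. Types $A$, $B$, $C$ and $E_7$ are covered by \cite[Theorem 1.5]{H}. Types $E_8$, $F_4$ and $G_2$ have no non-zero minuscule coweights. By \cite[Theorem 1.4]{H} it is enough to prove $\Hecke(\mu_\bullet)$. In type $D$ this is Theorem \ref{thmD}.

It remains to treat $E_6$, which we do by reduction to rank two. Use Bourbaki's numbering, with coroots of squared length $2$. Write $\mu_i=a_i\varpi_1+b_i\varpi_6$, and let
$$\lambda_i=(\lambda_i^1,\lambda_i^2,\lambda_i^3)=\tfrac13(2a_i+b_i,\ b_i-a_i,\ -a_i-2b_i)$$
be the coweight of ${\rm PGL}_3$ with the same coefficients. The elements $\varpi_1$, $\varpi_6-\varpi_1$ and $-\varpi_6$ of $W\varpi_1$ pair with $\mu_i$ to give $2\lambda_i^1$, $2\lambda_i^2$ and $2\lambda_i^3$. The longest element $w_0$ exchanges the first and third, and fixes the second.

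Let $i\neq j$. By $\Rep(N\mu_\bullet)$, the vector $-N(\mu_i+w_0\mu_j)$ is a weight of $\bigotimes_{l\neq i,j}V_{N\mu_l}$. Pairing it with $\varpi_1$ and with $\varpi_6-\varpi_1$ gives
$$\lambda_j^3+\sum_{l\neq j}\lambda_l^1\geq0,\qquad\lambda_i^2+\lambda_j^2+\sum_{l\neq i,j}\lambda_l^1\geq0 .$$
The same inequalities hold for the dual weights. Together these are all the inequalities arising from the Schubert calculus of $\mathbb P^2$ and its dual. By Klyachko's theorem \cite{Kl}, $\Cone(\lambda_\bullet)$ holds for ${\rm PGL}_3$. The lattice condition is $\sum_i(a_i-b_i)\equiv0\pmod3$ for both groups. So $\Hecke(\lambda_\bullet)$ holds.

Put $\beta_1=\alpha_1+\alpha_3+\alpha_4+\alpha_5$ and $\beta_2=\alpha_6$. Write $\beta_j=p_j+q_j$, with $p_j$ in the plane spanned by $\varpi_1,\varpi_6$ and $q_j$ orthogonal to it. The $p_j$ form the basis dual to $\varpi_1,\varpi_6$. It follows that both the $p_j$ and the $q_j$ have squared length $1$ and inner product $-\frac12$.

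The longest element of the subsystem $D_4=\langle\alpha_2,\dots,\alpha_5\rangle$ sends $\beta_j$ to $\beta_j'=p_j-q_j$. These are coroots orthogonal to $\beta_1$ and $\beta_2$. So the four coroots define a subgroup of type $A_2\times A_2$. Their span contains each $\mu_i$, and $\mu_i$ projects to $\lambda_i$ in both factors. Lemma \ref{subgroup} now gives $\Hecke(\mu_\bullet)$.
\end{proof}

\begin{thebibliography}{KLM2}

\bibitem[BK]{BK} P. Belkale and S. Kumar, \emph{Eigencone, saturation and Horn problems for symplectic and odd orthogonal groups}, J. Algebraic Geom. 19 (2010), 199--242.

\bibitem[CB]{CB} W. Crawley-Boevey, \emph{On matrices in prescribed conjugacy classes with no common invariant subspace and sum zero}, Duke Math. J. 118 (2003), 339--352.

\bibitem[D]{D} M. Dyer, \emph{Hecke algebras and shellings of Bruhat intervals}, Compositio Math. 89 (1993), 91--115.

\bibitem[H]{H} T. Haines, \emph{Equidimensionality of convolution morphisms and applications to saturation problems}, with an appendix by T. Haines, M. Kapovich and J. Millson, Adv. Math. 207 (2006), 297--327; with erratum, arXiv:math/0501504.

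\bibitem[HS]{HS} J. Hong and L. Shen, \emph{Tensor invariants, saturation problems, and Dynkin automorphisms}, Adv. Math. 285 (2015), 629--657.

\bibitem[Kac]{Kac} V. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[KKM]{KKM} M. Kapovich, S. Kumar and J. Millson, \emph{The eigencone and saturation for ${\rm Spin}(8)$}, Pure Appl. Math. Q. 5 (2009), 755--780.

\bibitem[KLM]{KLM} M. Kapovich, B. Leeb and J. Millson, \emph{The generalized triangle inequalities in symmetric spaces and buildings with applications to algebra}, Mem. Amer. Math. Soc. 192 (2008), no. 896.

\bibitem[KLM1]{KLM1} M. Kapovich, B. Leeb and J. Millson, \emph{Convex functions on symmetric spaces, side lengths of polygons and the stability inequalities for weighted configurations at infinity}, J. Differential Geom. 81 (2009), 297--354.

\bibitem[KLM2]{KLM2} M. Kapovich, B. Leeb and J. Millson, \emph{Polygons in buildings and their refined side lengths}, Geom. Funct. Anal. 19 (2009), 1081--1100.

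\bibitem[KM]{KM} M. Kapovich and J. Millson, \emph{A path model for geodesics in Euclidean buildings and its applications to representation theory}, Groups Geom. Dyn. 2 (2008), 405--480.

\bibitem[Ki]{Ki} J. Kiers, \emph{On the saturation conjecture for ${\rm Spin}(2n)$}, Exp. Math. 30 (2021), 258--267.

\bibitem[Kl]{Kl} A. Klyachko, \emph{Stable bundles, representation theory and Hermitian operators}, Selecta Math. 4 (1998), 419--445.

\bibitem[KT]{KT} A. Knutson and T. Tao, \emph{The honeycomb model of ${\rm GL}_n(\mathbb C)$ tensor products I: proof of the saturation conjecture}, J. Amer. Math. Soc. 12 (1999), 1055--1090.

\bibitem[Min]{Min} J. Min, \emph{Proof of the Newell--Littlewood saturation conjecture}, preprint, 2024.

\bibitem[OAI]{OAI} OpenAI, \emph{Tensor saturation for even spin groups}, preprint, September 2026, github.com/openai/math.

\bibitem[S]{S} L. Scott, \emph{Matrices and cohomology}, Ann. of Math. 105 (1977), 473--492.

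\end{thebibliography}

\end{document}
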